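\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\WF}{WF}

\title{Sharp Uniqueness for a Subsonic Rupture\\ with Unknown Times, Path and Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a wave equation with variable speed, driven by finitely many impulses that are multiples of translates of one compactly supported distribution. The times, locations, amplitudes and profile are all unknown. We prove that boundary data distinguish the subsonic ruptures whose profile has support with a given convex hull if and only if this hull is not a $C^{1,1}$ body. The threshold on the rupture speed is optimal. No microlocal, non-trapping or simplicity hypothesis is needed, and under a convexity condition any open part of the boundary suffices. For smooth densities on a smooth domain we prove uniqueness generically and, in the convex conormal case, whenever the onset time is known. An example shows that the onset time itself can be ambiguous.
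\end{abstract}

\section{Introduction}

Let $n\ge2$, and let $c\in C^\infty(\R^n)$ be a known wave speed with $c_-:=\inf c>0$ and $c_+:=\sup c<\infty$. Write $P=\p_t^2-c(x)^2\Delta$, and let $u$ solve
\begin{equation}\label{PDE}
Pu=F\ \text{ in }\R\times\R^n,\qquad u=0\ \text{ for }t\le0 .
\end{equation}
Given a bounded open set $\Omega$ with smooth boundary and an open set $\Gamma\subset\p\Omega$, we ask whether
\[
\Lambda F:=u|_{(0,T)\times\Gamma}
\]
determines $F$. Our sources are discrete in time,
\begin{equation}\label{source}
F=\sum_{j=1}^J\delta(t-t_j)f_j(x),\qquad 0<t_1<\dots<t_J\le t_*,\quad 0\ne f_j\in\E'(\Omega),
\end{equation}
where $t_*$ is a known bound. We call $F$ a \emph{rupture} with \emph{profile} $f$ and \emph{onset time} $t_1$ if
\begin{equation}\label{rupture}
f_j(x)=a_jf(x-x_j),\qquad a_j\neq0,\quad a_1=1,\quad x_1=0 .
\end{equation}
The last two conditions are only a normalization.

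This model, with $a_j=1$, is due to de Hoop, Oksanen and Tittelfitz \cite{HOT}, who recover $F$ from data on all of $\p\Omega$ in two steps. They first find the times and supports by pairing wavefronts. This requires a non-trapping convex domain, conormal $f_j$, and two non-degeneracy conditions on the wavefronts. They then find $f$ by layer stripping, which requires a simple metric, a subsonic path and, for Euclidean translations, a lower bound on $t_2-t_1$.

We determine all the unknowns at once, using supports in place of singularities. The difference of two sources with the same data generates a compactly supported wave, and near its extreme points the region swept by such a wave contains balls of a fixed radius. If two different subsonic ruptures have the same data, this forces one of the two supports to have a $C^{1,1}$ convex hull. Conversely, in every medium, every $C^{1,1}$ convex body in $\Omega$ occurs in this way.

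\subsection{Previous literature}

The closest work is \cite{HOT}; well separated events were treated in \cite{HT}. As in those papers, the main tool is Tataru's unique continuation theorem \cite{T}. The idea of combining unique continuation with reflection in time, and the use of shortcuts through $\Omega$ to handle partial Dirichlet data, come from Finch, Patch and Rakesh \cite{FPR} and Stefanov and Uhlmann \cite{SU}.

For extended moving sources in a homogeneous medium, either the profile or the orbit has been determined when the other is known \cite{HKLZ,LHY}. Qiu, Xu and Zhao \cite{QXZ} determine a moving point source in an inhomogeneous medium. The slip on a given rupture surface is recovered in \cite{HLLO}, and unknown faults are determined in the static case, under geometric conditions, in \cite{ABM}. In \cite{QXZ,HLLO} the wave can be continued around the source, whereas our sources may enclose open sets.

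For constant speed it is known that the wave generated by a nonradiating source stays in the convex hull of the source \cite{L}; see \cite{KS} for the time-harmonic analogue. The principle that corners radiate is known at a fixed frequency for sources that are H\"older continuous and nonzero at the corner \cite{B}. Our time-domain version requires neither regularity nor non-vanishing.

\section{Statement of the results}

Distances $d$, closed balls $B(x,r)$ and geodesics refer to the metric $c^{-2}dx^2$, and $d_V$ is the infimum of the lengths of paths in $V$. The closed Euclidean unit ball is $\B$. Put $M=\R^n\setminus\Omega$ and $r_\Omega=\max_x d(x,M)$. We assume throughout that one of the following holds.
\begin{itemize}
\item[(O1)] $\Gamma=\p\Omega$. In this case we set $Y=\p\Omega$ and $L=0$.
\item[(O2)] $M$ is connected, and some $y_0\in\Gamma$ is not joined to $\p\Omega\setminus\Gamma$ by any geodesic segment contained in $M$. In this case we set $Y=\{y_0\}$ and $L=\max_{x\in\p\Omega}d_M(x,y_0)$.
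\end{itemize}
For instance, (O2) holds for every nonempty $\Gamma$ if $\Omega$ is strictly convex and $c=1$ on $M$. Except in Theorem \ref{th_known}(a), we also assume that
\begin{equation}\tag{T}\label{T}
T\ge t_*+2r_\Omega+L .
\end{equation}

For a rupture $F$ we write $S=\supp f$, and we define its open cone of \emph{subsonic directions} by
\[
\Theta_F=\{\theta\in\R^n\setminus0:\ x_j\cdot\theta<c_-(t_j-t_1)|\theta|\ \text{ for } j=2,\dots,J\}.
\]
We call $F$ \emph{subsonic} if $\Theta_F=\R^n\setminus0$, that is, if
\begin{equation}\tag{S}\label{S}
|x_j|<c_-(t_j-t_1),\qquad j=2,\dots,J .
\end{equation}
If the $x_j$ lie in a hyperplane, then $\Theta_F\ne\emptyset$ however fast the rupture is. Objects belonging to a second source $\tilde F$ carry a tilde.

\begin{definition}
Let $S$ be compact and nonempty, with support function $h_S(\theta)=\max_{x\in S}x\cdot\theta$. We say that $S$ is \emph{blunt on} an open cone $\Theta\subset\R^n\setminus0$ if, for some $r>0$, the function $h_S(\theta)-r|\theta|$ is convex on every segment in $\Theta$. If this holds for $\Theta=\R^n\setminus0$, we say that $S$ is \emph{blunt}.
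\end{definition}

In the latter case the function is convex on $\R^n$ by continuity, so it is a support function. Thus $S$ is blunt exactly when $\conv S=K'+r\B$ for some compact convex $K'$ and $r>0$, or equivalently when $\conv S$ is a convex body with $C^{1,1}$ boundary. A single corner or edge of the hull rules this out. Our main result is the following.

\begin{theorem}\label{th_main}
Let $F\neq\tilde F$ be ruptures with $\Lambda F=\Lambda\tilde F$, labelled so that $t_1\le\tilde t_1$. Then $\tilde S$ is blunt on $\Theta_F$.
\end{theorem}

\begin{corollary}\label{cor}
The data determine $J$, the $t_j$, $x_j$, $a_j$, and $f$ within each of the following classes:
\begin{itemize}
\item[(a)] the subsonic ruptures for which $S$ is not blunt;
\item[(b)] the ruptures for which $\Theta_F\neq\emptyset$ and $\conv S$ is a polytope.
\end{itemize}
Conversely, for every $c$ and every blunt compact convex $K\subset\Omega$, there are two different subsonic ruptures with the same data, the same onset time, and $\conv S=\conv\tilde S=K$.
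\end{corollary}

Part (a) is immediate. Part (b) follows because the support function of a polytope is locally linear on an open dense set. The converse is Example \ref{ex_blunt}, and Example \ref{ex_fast} shows that $c_-$ cannot be replaced by a larger constant in \eqref{S}.

Smooth domains are blunt, so for them uniqueness requires some further information. We give three sufficient conditions. A rupture is called \emph{unilateral} if for some $\theta$ we have $x_j\cdot\theta<0$ for all $j\ge2$. The indicator function of $S$ is $\chi_S$.

\begin{theorem}\label{th_smooth}
For each compact domain $S$ with smooth boundary there is a residual set $\mathcal R_S\subset C^\infty(S)$, depending only on $S$ and $c$, such that the following holds. Two ruptures with the same data coincide in each of these cases.
\begin{itemize}
\item[(a)] Both have a subsonic direction and a profile $\psi\chi_S$ with $\psi\in\mathcal R_S$. The two domains may differ.
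\item[(b)] Both satisfy $|x_{j+1}-x_j|<c_-(t_{j+1}-t_j)$ for all $j$. Both have a profile $\psi\chi_S$, where $S$ is a smooth convex body, $\psi\in C^\infty(S)$ and $\WF(\psi\chi_S)=N^*\p S\setminus0$. Moreover, $t_1=\tilde t_1$, or $S$ and $\tilde S$ have the same volume.
\item[(c)] Both are unilateral, with arbitrary profiles, and $c$ is invariant under translations by a linear subspace $W$ containing all the $x_j$ and $\tilde x_k$.
\end{itemize}
\end{theorem}

Case (c) covers homogeneous media, and horizontal ruptures in layered media. The last hypothesis in (b) cannot be dropped, by Example \ref{ex_onset}.

Next we consider sources \eqref{source} with no common profile, and recall the microlocal hypotheses of \cite{HOT}. Let $\Sigma_j$ be a compact connected oriented smooth hypersurface, possibly with boundary; in \cite{HOT} it is $\supp f_j$ or the boundary of $\supp f_j$. Let $N_j^\pm$ be its two unit conormal fields, viewed as subsets of the cosphere bundle, and let $N_j^\pm(t)$ be their images under the geodesic flow for time $t-t_j$. The hypotheses are:
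\begin{itemize}
\item[(CN)] $\WF(f_j)$ is the cone generated by $N_j^+\cup N_j^-$;
\item[(ML1)] $N_j^\sigma(t)\cap N_k^{\sigma'}(t)=\emptyset$ for $j\ne k$;
\item[(ML2)] the map $\xi\mapsto-\xi$ takes $N_j^\sigma(t)$ onto $N_k^{\sigma'}(t)$ only if $j=k$, $t=t_j$ and $\sigma\ne\sigma'$.
\end{itemize}

\begin{theorem}\label{th_general}
Let $F$ and $\tilde F$ be of the form \eqref{source}, with $\Lambda F=\Lambda\tilde F$.
\begin{itemize}
\item[(a)] Suppose that all $f_j$ and $\tilde f_k$ are supported in a finite union of compact $C^1$ hypersurfaces with boundary, and that some unit vector $\theta$ is nowhere normal to these hypersurfaces. Then $F=\tilde F$.
\item[(b)] If both sources satisfy (CN), (ML1) and (ML2), then they have the same times $t_j$ and the same hypersurfaces $\Sigma_j$.
\end{itemize}
\end{theorem}

Part (a) applies to arbitrary distributions on flat patches of any orientations, or on graphs over a common hyperplane. Part (b) removes non-trapping and convexity from \cite[Theorem 2.2]{HOT} and extends that theorem to partial data. Under (O1), condition \eqref{T} follows from the exit time hypothesis made there, because a geodesic through a deepest point of $\Omega$ spends time at least $2r_\Omega$ in $\Omega$.

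Finally, when the path is known, no condition on the profile is needed.

\begin{theorem}\label{th_known}
Fix the times $t_j$ and the amplitudes $a_j$, with $a_1=1$. The linear map $f\mapsto\Lambda F$ is injective in each of these cases.
\begin{itemize}
\item[(a)] The profile is supported in a fixed compact set $S_0$, and $f_j=a_jf\circ\Phi_j^{-1}$. Here the $\Phi_j$ are given diffeomorphisms from a neighborhood of $S_0$ into $\Omega$, $\Phi_1$ is the identity, and
\[
d(\Phi_j(x),x)<t_j-t_1,\qquad t_1+d(x,Y)<T\qquad\text{for }x\in S_0,\ j\ge2 .
\]
\item[(b)] $F$ satisfies \eqref{rupture} with given $x_j$, and for some unit vector $\theta$ one index $j$ is the unique maximizer of $x_j\cdot\theta-\beta t_j$ for both $\beta=c_-$ and $\beta=c_+$. This holds in particular if $\Theta_F\ne\emptyset$.
\end{itemize}
\end{theorem}

Unlike \cite[Theorems 2.3 and 2.4]{HOT}, this requires neither simplicity nor a separation condition on $t_2-t_1$.

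\begin{remark}
The subsonic condition of \cite{HOT} bounds the travel times between consecutive reference points. For constant $c$ it implies \eqref{S}. For variable $c$ it need not imply our speed conditions. On the other hand, the proofs of Theorems \ref{th_main} and \ref{th_smooth}(a,b) use the bound $c\ge c_-$ only on the convex hull of the two sources, so $c_-$ may be taken to be the minimum there. We do not know whether Theorem \ref{th_smooth}(c) holds for every $c$, or whether Theorem \ref{th_known}(b) holds for every path.
\end{remark}

\section{Reduction to compactly supported waves}

A \emph{free wave} is a solution of $Pw=0$ on $\R^{1+n}$. We write $\mathcal S_tg$ for the free wave with Cauchy data $(0,g)$ at $t=0$, and $\mathcal C_tg=\p_t\mathcal S_tg$. The wave $\mathcal S_tg$ is odd in $t$ and is supported in $\{d(x,\supp g)\le|t|\}$. Its wavefront set consists of the null bicharacteristics that pass over $\WF(g)$ at $t=0$; see \cite{H}. For
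\begin{equation}\label{G}
G=\sum_m\delta(t-s_m)g_m,\qquad s_1<s_2<\cdots,\quad g_m\in\E'(\R^n),
\end{equation}
with finitely many terms, the solution of $Pu=G$ that vanishes in the past is
\[
u=\sum_m\chi_{\{t\ge s_m\}}w_m,\qquad w_m=\mathcal S_{t-s_m}g_m .
\]

We use Tataru's theorem \cite{T} in the following standard global form; see \cite[Section 3]{LL}.

\begin{theorem}\label{UC}
Let $V\subset\R^n$ be open and let $y\in V$. Suppose that $Pv=0$ in $(a,b)\times V$ and that $v=0$ near $(a,b)\times\{y\}$. Then $v=0$ near each $(t,x)$ with $d_V(x,y)<\min(t-a,b-t)$.
\end{theorem}

This applies to distributions, since mollification in $t$ produces smooth solutions \cite[Section 4.2]{HOT}. We often use the contrapositive. If $Pv=0$ in $\{|t-t_0|<\rho,\ d(x,q)<\rho\}$ and $(t_0,q)\in\supp v$, then
\begin{equation}\label{spread}
\supp v\ \text{ meets }\ (t_0-\rho,t_0+\rho)\times\{y\}\quad\text{whenever }d(y,q)<\rho .
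\end{equation}

\begin{lemma}\label{lem_reduce}
Let $G$ be of the form \eqref{source}, with $\Lambda G=0$. Then $u=0$ near $(-\infty,T)\times Y$. If \eqref{T} holds, then $\sum_mw_m=0$, and so $u$ has compact support.
\end{lemma}

\begin{proof}
Let $V=\R^n\setminus\bigcup_m\supp g_m$, an open neighborhood of $M$, and let $\tau(x)=\inf\{t:(t,x)\in\supp u\}$. Theorem \ref{UC} gives
\begin{equation}\label{lip}
\tau(x)\ge\tau(x')-d_V(x,x')
\end{equation}
for $x,x'$ in one component of $V$. Under (O1), uniqueness for the exterior Dirichlet problem and \eqref{lip} give $\tau\ge T$ on $M$.

Assume (O2), and suppose that $\tau(y_0)<T$. For $x\in\p\Omega\setminus\Gamma$, a shortest path in $M$ from $y_0$ to $x$ is not a geodesic, so it can be shortened in $V$. By compactness there is $\eta>0$ with $\tau(y_0)+\eta<T$ and
\[
d_M(x,y_0)\ge d_V(x,y_0)+\eta,\qquad x\in\p\Omega\setminus\Gamma .
\]
Consider $Q=\{(t,x)\in\R\times M:\ t+d_M(x,y_0)<\tau(y_0)+\eta\}$. The trace of $u$ vanishes on $Q\cap(\R\times\p\Omega)$. Over $\Gamma$ this is the hypothesis, and elsewhere $t<\tau(y_0)-d_V(x,y_0)\le\tau(x)$. Hence $u=0$ in the interior of $Q$, by the domain of dependence property of the Dirichlet problem in $M$. (To see this, mollify in $t$ and differentiate the energy weighted by a nonincreasing function of $t+d_M(x,y_0)$; compare \cite[Proposition 2]{FPR}.) Letting $x\to y_0$ from the interior of $M$ and using \eqref{lip}, we get $\tau(y_0)\ge\tau(y_0)+\eta$, which is absurd. Thus $\tau(y_0)\ge T$. By \eqref{lip} we have $\tau\ge T-L$ on $\p\Omega$, and then on $M$ by the case (O1).

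In both cases, choose $\rho>0$ smaller than the distance from the supports to $M$. Then $\tau\ge T-L-\rho$ on $\{d(\cdot,M)\le\rho\}$, and every point is within $r_\Omega-\rho$ of this set. For $t>t_*$, $u$ equals the free wave $\sum_m w_m$. By \eqref{T}, the interval $(t_*,T-L-\rho)$ has length greater than $2(r_\Omega-\rho)$. Theorem \ref{UC} shows that the Cauchy data of $\sum_m w_m$ vanish at its midpoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_general}(b)]
By Lemma \ref{lem_reduce}, both sources give the same free wave $w=\sum_j\mathcal S_{t-t_j}f_j$. By (CN) and (ML1), the part of $\WF(w)$ at time $t$ with time frequency $-1$ is the disjoint union of the compact connected sets $N_j^\pm(t)$. These sets are therefore its components. As in \cite{HOT}, (ML2) identifies the $t_j$ as the times at which two components are opposite, and that pair projects onto $\Sigma_j$.
\end{proof}

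The next proof applies the mechanism of \cite[Section 4.3]{HOT} to the support itself instead of to a ball containing it.

\begin{proof}[Proof of Theorem \ref{th_known}(a)]
Suppose that $\Lambda F=0$ and $S=\supp f\ne\emptyset$. Choose $y\in Y$ with $t_1+d(y,S)<T$. For $j\ge2$ we have $t_j+d(y,\Phi_j(S))>t_1+d(y,S)$. By finite speed of propagation and Lemma \ref{lem_reduce}, there is $\rho>d(y,S)$ such that $\mathcal S_tf=0$ near $[0,\rho)\times\{y\}$. By oddness this holds near $(-\rho,\rho)\times\{y\}$. Theorem \ref{UC} gives $f=0$ on $\{d(\cdot,y)<\rho\}$, a contradiction.
\end{proof}

\section{Extreme points of compactly supported waves}\label{sec_extreme}

Let $G\ne0$ be of the form \eqref{G}, and suppose that $u$ has compact support. Let $X$ be the convex hull of $\bigcup_m\supp g_m$. For fixed $\alpha$ with $0\le\alpha<\min_Xc$, put
\[
\varphi_\theta(t,x)=x\cdot\theta-\alpha|\theta|t,\qquad H(\theta)=\max_{\supp u}\varphi_\theta .
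\]

\begin{lemma}\label{lem_extreme}
We have $\supp u\subset\R\times X$. There is $r>0$, independent of $\alpha$ and $\theta\neq0$, such that every maximizer $(s,p)$ of $\varphi_\theta$ on $\supp u$ has the following properties.
\begin{itemize}
\item[(i)] $(s,p)\in\supp G$. In particular, $H(\theta)=\max_{\supp G}\varphi_\theta$.
\item[(ii)] $(s,p)$ lies in the support of $w^-=\sum_{s_m<s}w_m$. In particular, $s>s_1$.
\item[(iii)] $p$ lies in a ball $e+r\B$ each of whose points $y$ satisfies $(t,y)\in\supp u$ for some $t\le s$. Consequently
\begin{equation}\label{touch}
H(\theta')\ge e\cdot\theta'+(r-\alpha s)|\theta'|\quad\text{for all }\theta',\text{ with equality at }\theta'=\theta .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We may take $|\theta|=1$. Suppose first that $\alpha<c(p)$. Let $w^0=w_m$ if $s=s_m$, and let $w^0=0$ if $s$ is not one of the $s_m$. Near $t=s$ we have $u=w^-+\chi_{\{t\ge s\}}w^0$.

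Suppose that one of $w^-$, $w^0$ vanishes near $(s,p)$, and call the other one $v$. Near $(s,p)$, the free wave $v$ vanishes where $(x-p)\cdot\theta>\alpha|t-s|$. This follows from maximality, together with oddness about $t=s$ when $v=w^0$. Take $\alpha<\beta<c(p)$ and $y=p+\eps\theta$ with $\eps>0$ small. Then $v=0$ near $\{|t-s|<\eps/\beta\}\times\{y\}$, while $d(p,y)<\eps/\beta$. By Theorem \ref{UC}, $v$ vanishes near $(s,p)$. Hence so does $u$, a contradiction.

Thus $(s,p)\in\supp w^0\cap\supp w^-$, which gives (i) and (ii). The case $\alpha=0$, for all $\theta$, shows that $\supp u\subset\R\times X$. So the assumption $\alpha<c(p)$ always holds.

For (iii), fix $\rho>0$ smaller than half of every gap $s_{m+1}-s_m$ and smaller than the injectivity radius on $X$. Then $u=w^-$ for $s-2\rho<t<s$. By (ii) and finite speed of propagation, there is $q\in B(p,\rho)$ with $(s-\rho,q)\in\supp u$, and in particular $q\in X$. By \eqref{spread} and the closedness of $\supp u$, each $y\in B(q,\rho)$ satisfies $(t,y)\in\supp u$ for some $t\in[s-2\rho,s]$.

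The balls $B(q,\rho)$, $q\in X$, form a compact smooth family of smooth domains. Each is therefore a union of closed Euclidean balls of one radius $r>0$. Choose such a ball with $p\in e+r\B\subset B(q,\rho)$. The inequality in \eqref{touch} follows from $\alpha\ge0$, and the equality from $p\in e+r\B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_general}(a)]
Suppose that $G=F-\tilde F\ne0$. By Lemma \ref{lem_reduce}, the projection $\Pi$ of $\supp u$ to $\R^n$ is compact. If an open ball misses all the hypersurfaces and contains a point outside $\Pi$, then it misses $\Pi$, by Theorem \ref{UC}. Hence the hypersurfaces cover $\p\Pi$.

Lemma \ref{lem_extreme} with $\alpha=0$ gives
\[
p\in e+r\B\subset\Pi\subset\{x:(x-p)\cdot\theta\le0\}.
\]
The tangent space of each hypersurface through $p$ meets $\theta^\perp$ in a proper subspace. Choose a unit vector $\omega\in\theta^\perp$ outside these finitely many subspaces. For small $\eps>0$, the point of $\Pi\cap(p+\eps\omega+\R\theta)$ farthest in the direction $\theta$ belongs to $\p\Pi$ and equals $p+\eps\omega+O(\eps^2)$. One hypersurface contains these points for a sequence $\eps\to0$. It then passes through $p$ and is tangent to $\omega$, a contradiction.
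\end{proof}

By a \emph{pattern} we mean a finite linear combination $\kappa=\sum b_i\delta_{(s_i,z_i)}$ of point masses on $\R^{1+n}$. We write $\kappa*f=\sum b_i\delta(t-s_i)f(x-z_i)$. Theorem \ref{th_known}(b) follows from Lemma \ref{lem_reduce} and the next lemma.

\begin{lemma}\label{lem_linear}
Let $f\in\E'(\R^n)$, and let $\kappa\ne0$ be a pattern with $\kappa*f\in P\E'(\R^{1+n})$. Then $f=0$ in either of these cases:
\begin{itemize}
\item[(a)] for some unit vector $\theta$, one atom $(s,z)$ of $\kappa$ is the unique maximizer of $x\cdot\theta-\beta t$ on $\supp\kappa$ for both $\beta=c_\pm$;
\item[(b)] $\supp\kappa\subset\R\times W$, where $W$ is a linear subspace and $c$ is invariant under translations by $W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $f\ne0$, and let $p$ maximize $x\cdot\theta$ on $\supp f$. For $\alpha<c_-$ close to $c_-$, the atom $(s,z)$ is the unique maximizer of $\varphi_\theta$ on $\supp\kappa$. Hence $(s,p+z)$ belongs to $\supp(\kappa*f)$ and maximizes $\varphi_\theta$ there. By Lemma \ref{lem_extreme}(ii) and finite speed of propagation, there are an atom $(s',z')$ with $s'<s$ and a point $p'\in\supp f$ such that $|p+z-p'-z'|\le c_+(s-s')$. Then $(z-z')\cdot\theta\le c_+(s-s')$, contrary to the hypothesis.

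(b) If $W=\R^n$, then $c_-=c_+$, and almost every unit vector $\theta$ satisfies (a). Otherwise choose $\theta$ close to a unit normal of $W$ so that distinct positions $z_i$ give distinct values $z_i\cdot\theta$. Among the earliest atoms, the one with the largest $z_i\cdot\theta$ satisfies (a).
\end{proof}

\section{Recovery of a rupture}

\subsection{Comparison of two ruptures}

Let $F\ne\tilde F$ be ruptures with the same data and $t_1\le\tilde t_1$. Write $F=\mu*f$, where $\mu=\sum a_j\delta_{(t_j,x_j)}$, and likewise $\tilde F=\tilde\mu*\tilde f$. We decompose
\begin{equation}\label{split}
G:=F-\tilde F=\mu*g+\nu*\tilde f,\qquad
(g,\nu)=\begin{cases}(f,\,-\tilde\mu),&t_1<\tilde t_1,\\ (f-\tilde f,\,\mu-\tilde\mu),&t_1=\tilde t_1.\end{cases}
\end{equation}
In both cases $\nu$ is a pattern supported in $\{t>t_1\}$. By Lemma \ref{lem_reduce}, Section \ref{sec_extreme} applies to $G$. For $0<\alpha<c_-$, let $\Theta^\alpha$ be defined as $\Theta_F$ with $\alpha$ in place of $c_-$. These open cones increase to $\Theta_F$ as $\alpha\uparrow c_-$. We put $h_\emptyset=-\infty$.

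\begin{lemma}\label{lem_compare}
Let $\theta\in\Theta^\alpha$. Then $\nu\ne0$, and
\begin{equation}\label{compare}
h_{\supp g}(\theta)-\alpha t_1|\theta|\ <\ H(\theta)\ \le\ h_{\tilde S}(\theta)+\max_{\supp\nu}\varphi_\theta .
\end{equation}
Suppose that the last maximum is attained at a single atom $(s,z)$, of mass $b$. Then the second inequality is an equality. Moreover, if $p$ maximizes $x\cdot\theta$ on $\tilde S$, then $(s,p+z)$ maximizes $\varphi_\theta$ on $\supp u$, and $G=b\,\delta(t-s)\tilde f(x-z)$ near this point.
\end{lemma}

\begin{proof}
Let $A$ be the left side of \eqref{compare}. If $g\ne0$, then $\delta(t-t_1)g$ is the earliest term of $G$, and $A$ is the maximum of $\varphi_\theta$ on its support. So $A<H(\theta)$ by Lemma \ref{lem_extreme}(ii). This inequality is trivial if $g=0$.

Since $\theta\in\Theta^\alpha$, we have $\varphi_\theta\le A$ on $\supp(\mu*g)$. Hence $G=\nu*\tilde f$ in $\{\varphi_\theta>A\}$. By Lemma \ref{lem_extreme}(i), $\nu\neq0$ and $H(\theta)$ is the maximum of $\varphi_\theta$ on $\supp(\nu*\tilde f)$. This gives \eqref{compare}. If $(s,z)$ is the only maximizing atom, then the terms of $\nu*\tilde f$ coming from the other atoms vanish near $(s,p+z)$, which gives the remaining claims.
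\end{proof}

The maximizing atom is unique whenever $\theta$ is outside the zero set $Z$ of the polynomial
\[
\prod\Big(\big((z-z')\cdot\theta\big)^2-\alpha^2(s-s')^2|\theta|^2\Big),
\]
where the product runs over pairs of distinct atoms of $\nu$. No factor vanishes identically, because $n\ge2$ and $\alpha>0$.

\begin{proof}[Proof of Theorem \ref{th_main}]
Take $r$ from Lemma \ref{lem_extreme} and put $k(\theta)=h_{\tilde S}(\theta)-r|\theta|$. Every closed segment in $\Theta_F$ lies in some $\Theta^\alpha$, so we fix $\alpha$. Let $\theta\in\Theta^\alpha\setminus Z$, with maximizing atom $(s,z)$. For $\theta'$ near $\theta$, Lemma \ref{lem_compare} gives
\[
H(\theta')=h_{\tilde S}(\theta')+z\cdot\theta'-\alpha s|\theta'| .
\]
It also gives a maximizer of $\varphi_\theta$ on $\supp u$ at time $s$. We apply \eqref{touch} at this maximizer. The terms containing $\alpha$ cancel, and we obtain
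\[
k(\theta')\ge(e-z)\cdot\theta'\quad\text{for $\theta'$ near $\theta$},\qquad k(\theta)=(e-z)\cdot\theta .
\]
A continuous function on an interval with a local supporting line at every interior point is convex. Indeed, otherwise its difference from some chord has a positive maximum, and there is no local supporting line at the leftmost point where this maximum is attained.

Now take a segment in $\Theta^\alpha$ that is not contained in $Z$. It meets $Z$ in finitely many points, and $k$ is convex between them. At each of these points the left derivative of $k$ is at most the right derivative, since $h_{\tilde S}$ is convex and $|\theta|$ is smooth. So $k$ is convex on the segment. By continuity, it is convex on every segment in $\Theta^\alpha$.
\end{proof}

\subsection{Profiles on smooth domains}

\begin{definition}
Let $p\in\R^n$ and $|\theta|=1$. We call $f\in\E'(\R^n)$ an \emph{echo} at $(p,\theta)$ if there are $q\in\R^n$, $0\le\alpha<c(q)$ and a distribution $v$ such that, near $(0,q)$,
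\begin{equation}\label{echo}
Pv=\delta(t)f(x-q+p),\qquad v=0\ \text{ where }(x-q)\cdot\theta>\alpha t .
\end{equation}
\end{definition}

In the second part of Lemma \ref{lem_compare}, with $|\theta|=1$, the profile $\tilde f$ is an echo at $(p,\theta)$. Indeed, we may take $q=p+z$ and $v(t,x)=u(t+s,x)/b$.

\begin{lemma}\label{lem_echo}
Suppose that \eqref{echo} holds. Then $(p,\xi)\notin\WF(f)$ for all unit vectors $\xi\ne\theta$ close to $\theta$. If $v$ is smooth for $t<0$ near $(0,q)$, then also $(p,\theta)\notin\WF(f)$.
\end{lemma}

\begin{proof}
Let $|\xi|=1$ and $c(q)\,\xi\cdot\theta>\alpha$, and suppose that $(p,\xi)\in\WF(f)$. Let $\gamma$ be the unit speed geodesic with $\gamma(0)=q$ and $\dot\gamma(0)=c(q)\xi$. Put $w=\mathcal S_t\big(f(\cdot-q+p)\big)$. Then $v=v_0+\chi_{\{t\ge0\}}w$, with $Pv_0=0$ near $(0,q)$.

A null bicharacteristic over $(t,\gamma(t))$ lies in $\WF(w)$. For small $t>0$, $v$ vanishes near $(t,\gamma(t))$, so this bicharacteristic lies in $\WF(v_0)$ there. By propagation of singularities \cite{H}, it does so for small $t\le0$ too. Hence $v$ is singular at $(-\rho,\gamma(-\rho))$ for all small $\rho>0$. This proves the second claim.

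By \eqref{spread}, each $y$ with $d(y,\gamma(-\rho))<\rho$ satisfies $(t,y)\in\supp v$ for some $t\in(-2\rho,0)$. Therefore $B(\gamma(-\rho),\rho)\subset\{y:(y-q)\cdot\theta\le0\}$. This ball has $q$ on its boundary, with outer normal $\xi$ by the Gauss lemma. Thus $\xi=\theta$, which proves the first claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_smooth}(a)]
Fix $p\in S$ and a unit vector $\theta$. We first show that the set of $\psi\in C^\infty(S)$ for which $\psi\chi_S$ is an echo at $(p,\theta)$ is meagre.

Let $\mathcal M_k$ be the set of $\psi\in C(S)$ for which \eqref{echo} holds with $f=\psi\chi_S$ in the open ball of radius $1/k$ about $(0,q)$, for some $q$, $\alpha$, $v$ with
\[
|q|\le k,\qquad 0\le\alpha\le c(q)-1/k,\qquad \|v\|_{H^{-k}(\R^{1+n})}\le k .
\]
Every $\psi$ giving an echo lies in some $\mathcal M_k$. By weak compactness, $\mathcal M_k$ is closed under uniform convergence.

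Suppose that $\mathcal M_k\cap C^\infty(S)$ has an interior point $\psi_0$ in $C^\infty(S)$. By approximation, $\mathcal M_k$ then contains a ball about $\psi_0$ in $C^N(S)$ for some $N$. Choose distinct interior points $p_i\to p$, and cutoffs $\zeta_i$ with disjoint supports inside $S$ and $\zeta_i=1$ near $p_i$. For small enough $\eps_i>0$, the ball contains
\[
\psi=\psi_0+\sum_i\eps_i\,\zeta_i(x)\,|x-p_i|^{N+1/2}.
\]
But $\WF(\psi\chi_S)$ contains all directions at each $p_i$, and hence at $p$. This contradicts Lemma \ref{lem_echo}, so the set in question is meagre.

For each $\theta$ in a countable dense set of unit vectors, fix a maximizer $p_\theta$ of $x\cdot\theta$ on $S$. Let $\mathcal R_S$ be the residual set of $\psi$ for which $\psi\chi_S$ is not an echo at any $(p_\theta,\theta)$. Suppose that $F\ne\tilde F$ have the same data and $t_1\le\tilde t_1$. For $\alpha$ close to $c_-$, the open cone $\Theta^\alpha\setminus Z$ is nonempty, so it contains one of the chosen vectors $\theta$. Lemma \ref{lem_compare} then shows that $\tilde\psi\notin\mathcal R_{\tilde S}$.
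\end{proof}

\begin{proof}[Proof of Theorem \ref{th_smooth}(b)]
Suppose that $F\ne\tilde F$ and $t_1\le\tilde t_1$. Choose $0<\alpha<c_-$ larger than all the speeds $|x_{j+1}-x_j|/(t_{j+1}-t_j)$ of both ruptures. For every $\theta\ne0$, the function $\varphi_\theta$ strictly decreases along the atoms of $\mu$ and along those of $\tilde\mu$. Hence $\Theta^\alpha=\R^n\setminus0$, and $\varphi_\theta<-\alpha t_1|\theta|$ on $\supp\nu$. By \eqref{compare}, $\supp g$ lies in the interior of $\tilde S$.

If $t_1<\tilde t_1$, then $g=f$, so $S$ has smaller volume than $\tilde S$. This is excluded, and therefore $t_1=\tilde t_1$. By symmetry, $\supp g$ also lies in the interior of $S$. It follows that $g=f-\tilde f$ is smooth.

We claim that for some unit vector $\theta$, the function $\varphi_\theta$ has a unique maximizer $(s,z)$ on $\supp\nu$, and $\nu$ has no atom before time $s$. Delete from $\mu$ and $\tilde\mu$ their longest common initial part, so that $\nu\neq0$ is the difference of the two remaining tails. If one tail is empty, or both start at the same point (necessarily with different masses), then any $\theta$ will do. Otherwise call the starting points $(s,z)\ne(s',z')$, with $s\le s'$, and choose $\theta$ with $(z-z')\cdot\theta=|z-z'|$. Then $\varphi_\theta(s,z)>\varphi_\theta(s',z')$, and the claim follows.

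Let $p\in\p\tilde S$ have outer normal $\theta$. By Lemma \ref{lem_compare}, $\tilde f$ is an echo at $(p,\theta)$. All terms of $G$ before time $s$ come from $\mu*g$, so $u$ is smooth just before time $s$. Lemma \ref{lem_echo} gives $(p,\theta)\notin\WF(\tilde f)$, a contradiction.
\end{proof}

\subsection{Unilateral ruptures in invariant media}

\begin{proof}[Proof of Theorem \ref{th_smooth}(c)]
Suppose that $F\ne\tilde F$ and $t_1\le\tilde t_1$, and let $R$ be the reflection $t\mapsto-t$. The space $P\E'(\R^{1+n})$ contains $G$. It is invariant under $R$ and under convolution with patterns supported in $\R\times W$. So it contains
\[
R\tilde\mu*G-\tilde\mu*RG=(\mu*R\tilde\mu-R\mu*\tilde\mu)*f .
\]
Since $f\ne0$, Lemma \ref{lem_linear}(b) shows that $\mu*R\tilde\mu$ is even in $t$. So is $\mu*R\mu$, and hence so is $\mu*R\nu$.

Choose $\theta$ with $x_j\cdot\theta<0$ for $j\ge2$. If $\nu\ne0$, let $\nu'$ be the part of $\nu$ on which $x\cdot\theta$ is maximal. The corresponding part of $\mu*R\nu$ is $\delta_{(t_1,0)}*R\nu'$, and it is even in $t$. Thus $\nu'$ is symmetric about $t=t_1$, although it is supported in $\{t>t_1\}$. Therefore $\nu=0$. Now $G=\mu*g$, and Lemma \ref{lem_linear}(b) gives $g=0$, contradicting $G\ne0$.
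\end{proof}

\section{Examples}

Let $g\in\E'(\Omega)$ and $a>0$, with $\{d(\cdot,\supp g)\le a\}\subset\Omega$. Define $u=\mathcal S_{a-|t-s|}\,g$ for $|t-s|\le a$, and $u=0$ otherwise. This wave vanishes near $\R\times\p\Omega$, and computing the jumps of $\p_tu$ gives
\begin{equation}\label{three}
Pu=\delta(t-s+a)g-2\delta(t-s)\,\mathcal C_ag+\delta(t-s-a)g .
\end{equation}
So two copies of $g$ at the times $s\pm a$ produce the same data as $2\mathcal C_ag$ at time $s$. Below we fix $s\in(0,t_*)$ and take $a$ small. In Examples \ref{ex_fast}--\ref{ex_spheres} we assume that $0\in\Omega$.

\begin{example}\label{ex_blunt}
The converse statement in Corollary \ref{cor} holds, even with smooth profiles and all amplitudes equal to one.
\end{example}

\begin{proof}
The set $K$ is a union of closed Euclidean balls of one radius. For small $a$ it is therefore a union of balls $B(q,2a)$. Let $D$ be the union of the open geodesic balls of radius $a$ with the same centers, and choose $g\in C_0^\infty$ with support $\overline D$. Then $K=\{d(\cdot,\supp g)\le a\}$.

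Apply \eqref{spread} to $\mathcal S_tg$ at $t_0=0$. By oddness, the support of the wave in \eqref{three} projects onto $K$. By Lemma \ref{lem_extreme}, $K$ is the convex hull of $\supp g\cup\supp\mathcal C_ag$. Since $\supp g$ is interior to $K$, the supports of
\[
f=2\mathcal C_ag\qquad\text{and}\qquad\tilde f=2\mathcal C_ag+g
\]
both contain all the extreme points of $K$, and so both have convex hull $K$.

Let $F$ consist of $f$ at the times $s-a$, $s$, $s+a$, and let $\tilde F$ consist of $\tilde f$ at the times $s\pm a$. By \eqref{three}, both have the same data as $\delta(t-s)(2\mathcal C_a+1)2\mathcal C_ag$.
\end{proof}

\begin{example}\label{ex_fast}
For $c=1$, Corollary \ref{cor}(a) fails if $c_-$ is replaced in \eqref{S} by any larger constant.
\end{example}

\begin{proof}
Let $|z|>a$. Let $F$ consist of $\delta_0$, $\delta_z$, $\delta_0$ at the times $s-a$, $s$, $s+a$. Its speed $|z|/a$ can be arbitrarily close to $1$. It has the same data as the single event $\tilde F=\delta(t-s)(2\mathcal C_a\delta_0+\delta_z)$. Neither support is blunt, since $S$ is a point and $h_{\tilde S}(\theta)=z\cdot\theta$ wherever $z\cdot\theta>a|\theta|$. This last cone is the whole exterior of $\Theta_F$, so the cone in Theorem \ref{th_main} is optimal too.
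\end{proof}

\begin{example}\label{ex_onset}
In Theorem \ref{th_smooth}(b), the data need not determine the onset time. Moreover, (ML2) cannot be omitted from \cite[Theorem 2.2]{HOT}, even for subsonic ruptures with a common profile.
\end{example}

\begin{proof}
Let $n=3$ and $c=1$, let $\Omega$ be a ball, and put $k=\pi/(2a)$. Define
\[
f=\frac{\sin k|x|}{|x|}\,\chi_{a\B},\qquad \tilde f=-\frac{\sin k|x|}{|x|}\,\chi_{3a\B}.
\]
Each profile is smooth in its ball and has a nonzero jump across the boundary. Radial integration gives
\[
\hat f(\xi)=\frac{4\pi\cos(a|\xi|)}{k^2-|\xi|^2},\qquad
\hat{\tilde f}(\xi)=\frac{4\pi\cos(3a|\xi|)}{k^2-|\xi|^2},
\]
so $\mathcal C_{3a}f=\mathcal C_a\tilde f$. By \eqref{three}, $f$ at the times $s\pm3a$ produces the same data as $\tilde f$ at the times $s\pm a$. Both ruptures satisfy (CN). They also satisfy (ML1), because in each case the four families $N_j^\pm(t)$ pass through the origin at the distinct times $s\pm2a$ and $s\pm4a$.
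\end{proof}

\begin{example}\label{ex_spheres}
The speed inequality in Theorem \ref{th_known}(a) must be strict, and the condition on normals in Theorem \ref{th_general}(a) cannot be omitted.
\end{example}

\begin{proof}
Let $n=3$, $c=1$ and $g=\mathcal S_a\delta_0$, which is a uniform measure on the sphere $|x|=a$. Then $2\mathcal C_ag=\mathcal S_{2a}\delta_0$ is a multiple of $g(\cdot/2)$. So the nonradiating source \eqref{three} has the form required in Theorem \ref{th_known}(a), with $\Phi_2(x)=2x$ and $\Phi_3(x)=x$, except that $d(\Phi_2(x),x)=t_2-t_1$ on $\supp g$. Cutting the three spheres along the plane $x^3=0$ writes this source as the difference of two sources that are carried by closed hemispheres and have the same data.
\end{proof}

\end{document}
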